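\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[On a problem of Berend]{On a problem of Berend concerning the exponents of many primes in $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berend (1997) asked how large $k$ can be if the exponents of the first $k$ primes in $n!$, for $n<x$, are to run through all parity patterns. Trivially $k\le\log x/\log 2$. We prove that, modulo any fixed $m$, these exponents are jointly equidistributed in total variation for $k\le c\log x/(\log\log x)^2$. Thus almost every pattern has the expected frequency, in a range that is optimal up to the factor $(\log\log x)^2$. The same theorem covers sums of digits in pairwise coprime bases. Its proof rests on an entropy inequality applied at many scales. We also show that every pattern has the expected frequency for $k\le c\sqrt{\log x}$, and that from a typical starting point the waiting time for any given pattern is $m^{(1+o(1))k}$.
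\end{abstract}

\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes and $e_p(n!)$ for the exponent with which the prime $p$ enters $n!$. For an integer $q\ge2$ let $s_q(n)$ be the sum of the base-$q$ digits of $n$, and put
\begin{equation}\label{legendre}
 L_q(n)=\sum_{j\ge1}\left\lfloor\frac{n}{q^j}\right\rfloor=\frac{n-s_q(n)}{q-1}.
\end{equation}
Legendre's formula says that $e_p(n!)=L_p(n)$. Given $k\ge1$ and $m\ge2$, we call
\[
 V(n)=\bigl(e_{p_1}(n!),\dots,e_{p_k}(n!)\bigr)\bmod m\ \in\Z_m^k
\]
the \emph{pattern} of $n!$. Erd\H os and Graham~\cite[p.~77]{EG80} asked whether for $m=2$ and every $k$ the zero pattern recurs, and Berend~\cite{Be97} proved that it does, with bounded gaps. Chen~\cite{Ch03} showed that every parity pattern occurs. Sander~\cite{Sa01} had conjectured that all of them are equally frequent. Luca and St\u anic\u a~\cite{LS03} confirmed this for odd primes, by means of Kim's solution~\cite{Ki99} of Gelfond's problem~\cite{Ge68} on sums of digits in several bases (see also B\'esineau~\cite{Be72}). Berend and Kolesnik~\cite{BK07} then treated arbitrary primes and moduli, with $n$ in an arithmetic progression. Sparser sets of $n$ came next. Morgenbesser and Stoll~\cite{MS13} proved equidistribution of a single exponent along squares and primes, and M\"ullner and Shubin~\cite{MuS26} have recently handled sums of digits of primes in any fixed number of pairwise coprime bases.

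These theorems say that a \emph{fixed} number of exponents behave independently. They leave open how many of the exponents of one factorial do so. The first of the following questions was posed by Berend~\cite{Be97} for $m=2$ (we follow the formulation in~\cite{LS03}). The second is its statistical form.

\medskip
\noindent\textbf{Question~1:} How fast can $k$ grow with $x$ if $\{V(n):n<x\}=\Z_m^k$ is to hold?

\medskip
\noindent\textbf{Question~2:} How fast can $k$ grow with $x$ if $V(n)$, $n<x$, is to be asymptotically uniform on $\Z_m^k$ in total variation?

\medskip
At most $x$ patterns can occur, so in both cases $k\le(1+o(1))\log x/\log m$. For $m=2$ and odd primes, Luca and St\u anic\u a~\cite[Theorem~2]{LS03} found that every pattern occurs when
\begin{equation}\label{LS}
 k\le c\left(\frac{\log x}{(\log\log x)^6}\right)^{1/9}.
\end{equation}
Further estimates of Kim's type were given in~\cite{BK07,BK16}. However, the underlying method has a limit well short of $\log x$. It bounds the mean of each character of $V(n)$ separately, using shifts $n\mapsto n+h$ with $h<H$ and the Chinese remainder theorem. This needs $H^k\le x$ and gives at best the bound $H^{-1/2}$. Since there are $m^k$ characters, the method stops at $k\asymp\sqrt{\log x}$ for both questions. We know of no earlier result beyond that point.

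Our main purpose is to show that the answer to Question~2 is $(\log x)^{1-o(1)}$. This also answers Question~1 if ``every pattern'' is weakened to ``almost every pattern''. For Question~1 as it stands we reach the exponent $1/2$, but not the exponent~$1$.

Here is an application. Let $K_y(N)$ be the product of the primes $p\le y$ that divide $N$ to an odd power, and let $y\le c\log x/\log\log x$ with a small absolute constant $c$. Then for \emph{every} set $\mathcal D$ of divisors of $\prod_{p\le y}p$,
\[
 \frac1x\#\{n<x:K_y(n!)\in\mathcal D\}=\frac{\#\mathcal D}{2^{\pi(y)}}+o(1),
\]
uniformly in $\mathcal D$ and $y$. The same is true with $\binom{2n}{n}$ in place of $n!$, because $K_y\bigl(\binom{2n}{n}\bigr)=K_y((2n)!)$. These are the cases $d=1$ and $d=2$ of Corollary~\ref{cor}.

\section{Main results}

Logarithms are natural throughout. The first theorem is uniform in all parameters and does not require the bases to be prime.

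\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Let $q_1,\dots,q_k$ be pairwise coprime integers in $[2,y]$, let $m_1,\dots,m_k$ be integers in $[2,m]$, let $d\ge1$ be an integer, and let $0<\eps\le1/2$. Let $I$ be any set of $x$ consecutive nonnegative integers, where
\begin{equation}\label{hyp}
 \log x\ge C\,k\,m^2(\log m)\left(\log\frac{dmy}{\eps}\right)^2.
\end{equation}
For $a\in\Z_d$ and $\mathbf r\in\Z_{m_1}\times\dots\times\Z_{m_k}$ put
\[
 N(a,\mathbf r)=\#\{n\in I:\ n\equiv a\bmod d,\ \ L_{q_i}(n)\equiv r_i\bmod m_i,\ \ 1\le i\le k\}.
\]
Then
\[
 \sum_{a,\mathbf r}\abs{N(a,\mathbf r)-\frac{x}{dm_1\cdots m_k}}\le\eps x.
\]
If $m_i\mid d$ and $\gcd(m_i,q_i-1)=1$ for all $i$, the same holds with $s_{q_i}$ in place of $L_{q_i}$.
\end{theorem}

Neither the exponent of $k$ nor that of $m$ in~\eqref{hyp} can be lowered. Counting patterns shows that $\log x\gg k$ is necessary. The case $k=1$, $q_1=2$, $d=m_1=m$ shows that $\log x\gg m^2$ is necessary, because most of the values $s_2(n)$, $n<x$, lie in an interval of length $\bO(\sqrt{\log x})$.

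\begin{cor}\label{cor}
For $m\ge2$ and $d\ge1$ there is $c>0$ such that, for all large $x$ and all $1\le k\le c\log x/(\log\log x)^2$,
\[
 \sum_{a\in\Z_d}\sum_{\mathbf r\in\Z_m^k}\abs{\#\{n\in I: n\equiv a\bmod d,\ V(n)=\mathbf r\}-\frac{x}{dm^k}}\le x\,e^{-c\sqrt{(\log x)/k}}
\]
for every set $I$ of $x$ consecutive nonnegative integers. In particular, all but $o(m^k)$ patterns occur $(1+o(1))x/m^k$ times in $I$.
\end{cor}

The proof of Theorem~\ref{thm1} does not estimate the characters of $V(n)$. Instead we measure how much entropy $V(n)$ lacks when the lowest digits of $n$ in all $k$ bases are known. This deficit is at most $k\log m$. We show that, up to a negligible error, it shrinks by a factor independent of $k$ each time one layer of digits is forgotten. Hence $\bO_m(\log k)$ layers suffice.

The second theorem concerns individual patterns. It follows the classical route of B\'esineau and Kim, with a carry estimate that is sharp enough to reach the limit described in the introduction.

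\begin{theorem}\label{thm2}
Let $m\ge2$ and $0<\eps<1$, let $k$ be large in terms of $m$ and $\eps$, and let $\mathbf r\in\Z_m^k$.
\begin{enumerate}
\item[(i)] If $I$ is a set of $x\ge m^{(3+\eps)k^2}$ consecutive nonnegative integers, then
\[
 \#\{n\in I:V(n)=\mathbf r\}=\frac{x}{m^k}\left(1+\bO_m\!\left(\frac1k\right)\right).
\]
\item[(ii)] Let $W(n)$ be the least $h\ge0$ with $V(n+h)=\mathbf r$. Then
\[
 m^{(1-\eps)k}\le W(n)\le m^{(1+\eps)k}
\]
for all $n$ outside a set of upper density $\bO_m(k^{-3})$.
\end{enumerate}
\end{theorem}

Part~(i) replaces~\eqref{LS} by $k\le c\sqrt{\log x}$, and it bounds the gaps in Berend's theorem by $m^{(3+o(1))k^2}$. Part~(ii) shows that from a typical starting point the trivial bound gives the truth, including the constant $1/\log m$.

\section{Proof of Theorem~\ref{thm1}}

Let $\HH$ denote Shannon entropy. For a random variable $X$ with values in a given finite set $\mathcal X$, put
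\[
 D(X)=\log\#\mathcal X-\HH(X),\qquad D(X\mid Y)=\log\#\mathcal X-\HH(X\mid Y).
\]
We use the following standard facts (see~\cite{CT06}). Both quantities lie in $[0,\log\#\mathcal X]$. The chain rule reads $D(X,Y)=D(Y)+D(X\mid Y)$. Replacing $Y$ by a function of $Y$ does not increase $D(X\mid Y)$. By Pinsker's inequality, the total variation distance between the law of $X$ and the uniform law is at most $\sqrt{D(X)/2}$. Finally, if $X,X'$ take values in $\mathcal X$ and $\PP(X\ne X')\le\delta$, then
\begin{equation}\label{fano}
 \abs{D(X\mid Y)-D(X'\mid Y)}\le2\sqrt\delta+\delta\log\#\mathcal X.
\end{equation}
This follows from $\HH(X\mid Y)\le\HH(X'\mid Y)+\HH(X\mid X')$ and Fano's inequality, since the binary entropy of $\delta$ is at most $2\sqrt\delta$.

We write $\E_{u\in\Omega}$ for the average over a finite set $\Omega$. For a map $\xi$ from $\Omega$ to a nontrivial finite abelian group $G$, define its \emph{gap} by
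\[
 \gamma(\xi)=1-\max_{\chi\ne1}\abs{\E_{u\in\Omega}\,\chi(\xi(u))},
\]
where $\chi$ runs over the characters of $G$. Throughout this section
\[
 \theta=\frac1{4+2\log m}.
\]

We need three propositions. The first two are variants of known inequalities, and we prove them in the form required. The first is a hypercontractive estimate in the tradition of Ahlswede and G\'acs~\cite{AG76} and Diaconis and Saloff-Coste~\cite{DS96}, converted to entropy by the duality of Carlen and Cordero-Erausquin~\cite{CC09}. The second is the usual tensorization by the chain rule (compare~\cite{LCCV}).

\begin{prop}\label{two}
Let $2\le\#G\le m$ and $\xi:\Omega\to G$. For every random variable $(w,\omega)$ with values in $G\times\Omega$,
\[
 D(w)+D(w+\xi(\omega))\le\bigl(2-\theta\gamma(\xi)\bigr)D(w,\omega).
\]
\end{prop}

\begin{proof}
Put $\gamma=\gamma(\xi)$ and $r=2-\theta\gamma\in[1,2]$. Means, variances and norms of functions on $G$ refer to the uniform probability measure. We first show that every $f:G\to[0,\infty)$ satisfies
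\begin{equation}\label{norm}
 (\E f)^2+(1-\gamma)\Var f\le\|f\|_r^2.
\end{equation}
We may assume $\E f^2=1$, so that $f\le\sqrt m$ and $0\le\E f\le1$. The function $\phi(s)=s^2\log s^2-s^2+1$ has $\phi(1)=\phi'(1)=0$, and $\phi''(s)=4+4\log s\le1/\theta$ on $(0,\sqrt m]$. By Taylor's theorem, the nonnegative number $S=\E f^2\log f^2$ satisfies
\[
 S=\E\phi(f)\le\frac{\E(f-1)^2}{2\theta}=\frac{1-\E f}{\theta}\le\frac{\Var f}{\theta}.
\]
Jensen's inequality for the probability density $f^2$ gives $\E f^r\ge\exp(-\theta\gamma S/2)$. Therefore
\[
 \|f\|_r^2\ge\exp(-\theta\gamma S/r)\ge1-\theta\gamma S\ge1-\gamma\Var f,
\]
which is~\eqref{norm}.

Now let $f,g:G\to[0,\infty)$. Expanding in characters, and then using the Cauchy--Schwarz inequality twice together with~\eqref{norm}, we get
\begin{equation}\label{hyper}
\begin{split}
 \E_{v\in G}\,\E_{u\in\Omega}\,f(v)g(v+\xi(u))
 &\le\E f\,\E g+(1-\gamma)\sqrt{\Var f\,\Var g}\\
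 &\le\|f\|_r\|g\|_r.
\end{split}
\end{equation}
Let $F$, $f^r$ and $g^r$ be the densities of $(w,\omega)$, $w$ and $w+\xi(\omega)$ with respect to the uniform measures. Then $\|f\|_r=\|g\|_r=1$. Taking expectations with respect to the law of $(w,\omega)$, we obtain from Jensen's inequality and~\eqref{hyper} that
\begin{align*}
 \frac{D(w)+D(w+\xi(\omega))}{r}-D(w,\omega)
 &=\E\log\frac{f(w)g(w+\xi(\omega))}{F(w,\omega)}\\
 &\le\log\E\,\frac{f(w)g(w+\xi(\omega))}{F(w,\omega)}\le0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{tensor}
For $1\le i\le k$ and $0\le h<H$ let $\xi_{i,h}:\Omega_i\to G_i$, where $2\le\#G_i\le m$. Suppose that $\E_{0\le h<H}\,\gamma(\xi_{i,h})\ge\gamma$ for each $i$. Let $w=(w_i)$ and $\omega=(\omega_i)$ be random variables with values in $\prod G_i$ and $\prod\Omega_i$, having any joint law, and put $\xi_h(\omega)=(\xi_{i,h}(\omega_i))_i$. Then
\[
 D(w)+\E_{0\le h<H}\,D(w+\xi_h(\omega))\le(2-\theta\gamma)D(w,\omega).
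\]
\end{prop}

\begin{proof}
Put $Z_i=(w_i,\omega_i)$ and $Z_{<i}=(Z_1,\dots,Z_{i-1})$, and fix $h$. The first $i-1$ coordinates of $w$ and of $w+\xi_h(\omega)$ are functions of $Z_{<i}$. We use the chain rule, and then apply Proposition~\ref{two} to the conditional laws of $Z_i$ given $Z_{<i}$. This yields
\begin{align*}
 D(w)+D(w+\xi_h(\omega))
 &\le\sum_{i=1}^k\Bigl(D(w_i\mid Z_{<i})+D(w_i+\xi_{i,h}(\omega_i)\mid Z_{<i})\Bigr)\\
 &\le\sum_{i=1}^k\bigl(2-\theta\gamma(\xi_{i,h})\bigr)D(Z_i\mid Z_{<i}).
\end{align*}
The numbers $D(Z_i\mid Z_{<i})$ are nonnegative, do not depend on $h$, and have sum $D(w,\omega)$. It remains to average over $h$.
\end{proof}

The maps to which we apply this are truncated increments of $L_q$. For $A\ge1$ and $h\ge0$ let
\[
 \xi_{q,A}(n;h)=\sum_{j=1}^A\left(\left\lfloor\frac{n+h}{q^j}\right\rfloor-\left\lfloor\frac{n}{q^j}\right\rfloor\right).
\]
As a function of $n$ this has period $q^A$. Writing $n\bmod q^A$ for the least nonnegative residue, we have
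\begin{equation}\label{trunc}
 L_q(n+h)=L_q(n)+\xi_{q,A}(n;h)\qquad\text{if }(n\bmod q^A)+h<q^A.
\end{equation}
Let $n_j$ and $h_j$ be the base-$q$ digits of $n$ and $h$. The carries in the addition $n+h$ are defined by $c_0=0$ and
\[
 c_{j+1}=\begin{cases}1,&\text{if }n_j+h_j+c_j\ge q,\\0,&\text{otherwise.}\end{cases}
\]
They satisfy $c_j=\lfloor(n+h)/q^j\rfloor-\lfloor n/q^j\rfloor-\lfloor h/q^j\rfloor$. Hence $\xi_{q,A}(n;h)$ differs from $c_1+\dots+c_A$ by a quantity that does not depend on $n$. We say that position $j$ \emph{blocks} if $n_j+h_j\ne q-1$. In that case $c_{j+1}$ does not depend on $c_j$. For a uniformly random digit $n_j$ this has probability $1-1/q\ge1/2$.

If $\zeta\ne1$ is a root of unity of order at most $m$, then $|1-\zeta|\ge4/m$. Since $|1-t+t\zeta|^2=1-t(1-t)|1-\zeta|^2$, it follows that
\begin{equation}\label{bern}
 |1-t+t\zeta|\le1-\frac{8t(1-t)}{m^2}\qquad(0\le t\le1).
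\end{equation}

\begin{prop}\label{gap}
Let $q\ge2$, $a\ge0$, $A\ge a+2$, $H\ge q^{a+1}$, $0\le\ell<q^a$ and $2\le m'\le m$ be integers. Let $\Omega$ be the set of residues $n\bmod q^A$ with $n\equiv\ell\bmod q^a$, and define $\xi_h:\Omega\to\Z_{m'}$ by $\xi_h(n)=\xi_{q,A}(n;h)\bmod m'$. Then
\[
 \E_{0\le h<H}\,\gamma(\xi_h)\ge\frac1{4m^2}.
\]
\end{prop}

\begin{proof}
Fix $h$. On $\Omega$ the digits $n_a,\dots,n_{A-1}$ are independent and uniform, while $c_a$ is constant. Put $t=(h_a+c_a)/q$, and condition on all digits other than $n_a$. If position $a+1$ blocks, the only carry that depends on $n_a$ is $c_{a+1}$, which equals $1$ with probability $t$. Thus~\eqref{bern} gives $\gamma(\xi_h)\ge4t(1-t)/m^2$.

Modulo $q$, the number $h_a+c_a\in[0,q]$ is the digit of $\ell+h$ at position $a$. Also, $t(1-t)$ vanishes for both $t=0$ and $t=1$. So when $h$ runs through a complete residue system modulo $q^{a+1}$, the mean of $t(1-t)$ is
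\[
 \frac1q\sum_{u=0}^{q-1}\frac uq\left(1-\frac uq\right)=\frac{q^2-1}{6q^2}\ge\frac18.
\]
Disjoint complete systems cover at least half of the range $0\le h<H$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $G=\Z_{m_1}\times\dots\times\Z_{m_k}$ and $U(n)=(L_{q_i}(n)\bmod m_i)_i\in G$. Put
\[
 T=\log\frac{dmy}{\eps},\qquad\kappa=\frac{\theta}{4m^2},\qquad J=\left\lceil\frac{6T}{\kappa}\right\rceil.
\]
We have $k+1\le y$ and $e^T\ge4m$. Consequently
\[
 \log\#G\le e^T,\qquad\kappa^{-1}\le16m^3\le e^{3T},\qquad e^{-T}\le\eps/4.
\]

\emph{The scales.} For $0\le j\le J$ let $X_j=\exp(2T^2+20jT)$, and let $a_{i,j}$ be the largest integer with $q_i^{a_{i,j}}\le X_j$. Then $a_{i,j+1}\ge a_{i,j}+2$. Let $d'$ be the largest divisor of $d$ coprime to $q_1\cdots q_k$, and set
\[
 M_j=d'\prod_{i=1}^kq_i^{a_{i,j}}.
\]
Since $a_{i,0}\ge\lfloor2T\rfloor\ge\lfloor\log d/\log2\rfloor$, we have $d\mid M_0\mid M_1\mid\dots\mid M_J$. Moreover $\log M_J\le T+k\log X_J\ll kT^2/\kappa$. So~\eqref{hyp} implies $x\ge e^TM_J$ if $C$ is large enough.

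Let $x'$ be the largest multiple of $M_J$ not exceeding $x$, and let $I'$ consist of the first $x'$ elements of $I$. From now on $n$ is a uniformly random element of $I'$. The residues $R_j=n\bmod M_j$ are then exactly uniform. Define
\[
 D_j=D(U(n)\mid R_j).
\]
We claim that
\begin{equation}\label{contract}
 2D_j\le(2-\kappa)D_{j+1}+3e^{-8T}\qquad(0\le j<J).
\end{equation}
To prove this, fix $j$ and put
\[
 H=\lfloor yX_j\rfloor,\qquad A_i=a_{i,j+1},\qquad\Xi_h(n)=\bigl(\xi_{q_i,A_i}(n;h)\bmod m_i\bigr)_i\in G.
\]

\emph{Forgetting one layer.} Condition on $R_j=r$. Let $\Omega_i$ be the set of residues modulo $q_i^{A_i}$ that are congruent to $r$ modulo $q_i^{a_{i,j}}$, and let $\omega_i=n\bmod q_i^{A_i}$. By the Chinese remainder theorem, $\omega=(\omega_i)$ is uniform on $\prod\Omega_i$ and carries the same information as $R_{j+1}$. With $w=U(n)$, the conditional law therefore satisfies $D(w,\omega)=D(w\mid\omega)$, and the mean of this quantity over $r$ is $D_{j+1}$. As $H\ge q_i^{a_{i,j}+1}$ for all $i$, Proposition~\ref{gap} allows us to apply Proposition~\ref{tensor} with $\gamma=1/(4m^2)$. Averaging over $r$, we find
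\begin{equation}\label{layer}
 D_j+\E_{0\le h<H}\,D\bigl(U(n)+\Xi_h(n)\mid R_j\bigr)\le(2-\kappa)D_{j+1}.
\end{equation}

\emph{Translation.} Fix $0\le h<H$, and let $n'$ be the element of $I'$ congruent to $n+h$ modulo $x'$. Then $n'$ is uniform on $I'$, and its residue modulo $M_j$ is $R_j+h$. Hence
\[
 D(U(n')\mid R_j)=D_j.
\]
By~\eqref{trunc} we have $U(n')=U(n)+\Xi_h(n)$, unless $n+h\notin I'$ or $(n\bmod q_i^{A_i})+h\ge q_i^{A_i}$ for some $i$. Since $x'\ge q_i^{A_i}>X_{j+1}/y$, each of these $k+1$ events has probability at most $y^2X_j/X_{j+1}$. Their union has probability at most $y^3e^{-20T}\le e^{-16T}$. Now~\eqref{fano} gives
\[
 D\bigl(U(n)+\Xi_h(n)\mid R_j\bigr)\ge D_j-3e^{-8T}.
\]
Inserting this into~\eqref{layer} proves~\eqref{contract}.

\emph{Conclusion.} We iterate~\eqref{contract}, starting from $D_J\le\log\#G\le e^T$. This gives
\[
 D_0\le\left(1-\frac\kappa2\right)^Je^T+\frac{3e^{-8T}}{\kappa}\le e^{-2T}+3e^{-5T}\le2e^{-2T}.
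\]
The residue $n\bmod d$ is uniform and is a function of $R_0$, so $D(n\bmod d,U(n))\le D_0$. By Pinsker's inequality, the law of $(n\bmod d,U(n))$ is within $e^{-T}$ of uniform in total variation. Passing from $I'$ to $I$ changes this distance by at most $M_J/x\le e^{-T}$. The sum in the theorem is $2x$ times the resulting distance, hence at most $4e^{-T}x\le\eps x$.

The last assertion follows from~\eqref{legendre}, because under its hypotheses the map $(a,(r_i)_i)\mapsto(a,(a-(q_i-1)r_i)_i)$ is a permutation of $\Z_d\times G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $q_i=p_i$, $m_i=m$, $y=p_k$ and $\eps=e^{-B}$, where
\[
 B=\frac12\left(\frac{\log x}{Ckm^2\log m}\right)^{1/2}.
\]
If $c$ is small and $x$ is large, then $B\ge3\log\log x\ge\log(dmy)$, so~\eqref{hyp} holds. The final statement follows from Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

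Proposition~\ref{gap} used a single digit. We now need a bound that uses all of them. Let $\|u\|$ be the distance from $u$ to the nearest integer.

\begin{prop}\label{decay}
Let $q\ge2$, $A\ge1$, $h\ge0$, and let $\zeta\ne1$ be an $m$th root of unity. Then
\[
 \abs{\E_{n\bmod q^A}\,\zeta^{\xi_{q,A}(n;h)}}\le\exp\Biggl(-\frac1{12m^2}\sum_{j=1}^{A-1}\left\|\frac h{q^j}\right\|\Biggr).
\]
\end{prop}

\begin{proof}
For $0\le j\le A-2$ put $t_j=(h_j+c_j)/q$. Call $j$ \emph{isolated} if positions $j-1$ and $j+1$ both block, where position $-1$ blocks by convention. Let $Y_j=t_j(1-t_j)$ if $j$ is isolated, and $Y_j=0$ otherwise. Then $Y_j$ depends only on $n_{j-1}$ and $n_{j+1}$.

Let $\mathcal J$ be the set of $j\in[0,A-2]$ in one residue class modulo $3$. Condition first on the digits at positions outside $\mathcal J$, which determines the isolated $j\in\mathcal J$. Then condition on the digits at the other positions of $\mathcal J$. The sum $c_1+\dots+c_A$ becomes a constant plus a sum of independent Bernoulli variables $c_{j+1}$ with means $t_j$, one for each isolated $j\in\mathcal J$. The variables $Y_j$, $j\in\mathcal J$, are independent, so~\eqref{bern} bounds the average in question by
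\[
 \E\prod_{j\in\mathcal J}\left(1-\frac{8Y_j}{m^2}\right)\le\exp\Biggl(-\frac8{m^2}\sum_{j\in\mathcal J}\E Y_j\Biggr).
\]
We choose the best of the three classes. It then suffices to prove
\begin{equation}\label{sumY}
 \sum_{j=1}^{A-1}\|\tau_j\|\le32\sum_{j=0}^{A-2}\E Y_j,
\end{equation}
where $\tau_j$ is the fractional part of $h/q^j$. Note that $\tau_0=0$ and $\tau_{j+1}=(h_j+\tau_j)/q$. Inequality~\eqref{sumY} follows by summation from
\begin{equation}\label{stepY}
 \|\tau_{j+1}\|\le16\,\E Y_j+\tfrac12\|\tau_j\|\qquad(0\le j\le A-2).
\end{equation}
For $j=0$ we have $t_0=\tau_1$, so $\E Y_0\ge\|\tau_1\|/4$. For $j\ge1$ there are four cases.

If $1\le h_j\le q-2$, then $\|t_j\|\ge1/q\ge|t_j-\tau_{j+1}|$ for either value of $c_j$. Hence $\|\tau_{j+1}\|\le2\|t_j\|\le4t_j(1-t_j)$, and $j$ is isolated with probability at least $1/4$.

If $h_j=0$ and $h_{j-1}\ge1$, consider the event $n_{j-1}+h_{j-1}\ge q$. It has probability $h_{j-1}/q$, makes position $j-1$ block, and forces $t_j=1/q$. So $\E Y_j\ge h_{j-1}/(4q^2)$, whereas $\tau_{j+1}\le2h_{j-1}/q^2$.

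If $h_j=q-1$ and $b=q-1-h_{j-1}\ge1$, the event $n_{j-1}+h_{j-1}\le q-2$ gives $\E Y_j\ge b/(4q^2)$ in the same way, whereas $1-\tau_{j+1}\le2b/q^2$.

Finally, if $h_j=h_{j-1}\in\{0,q-1\}$, then $\|\tau_{j+1}\|=\|\tau_j\|/q$. Thus~\eqref{stepY} holds in every case.
\end{proof}

In the rest of this section $m$ is fixed and $k\to\infty$. Given exponents $A_1,\dots,A_k$, we write
\[
 M=\prod_{i=1}^kp_i^{A_i},\qquad\Xi_h(n)=\bigl(\xi_{p_i,A_i}(n;h)\bmod m\bigr)_i\in\Z_m^k.
\]
For a character $\chi$ of $\Z_m^k$, let $\nu(\chi)$ be the number of coordinates on which $\chi$ is nontrivial.

\begin{prop}\label{pairs}
Fix $\lambda>0$, let $H=\lceil m^{\lambda k}\rceil$, and suppose that $p_i^{A_i}>H$ for all $i$. Then all pairs $0\le h,h'<H$, apart from a proportion at most $m^{-(\lambda-o(1))k}$, satisfy
\[
 \abs{\E_{n\bmod M}\,\chi\bigl(\Xi_h(n)-\Xi_{h'}(n)\bigr)}\le k^{-4\nu(\chi)}\qquad\text{for all }\chi.
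\]
\end{prop}

\begin{proof}
For $h\ge h'$ we have $\xi_{q,A}(n;h)-\xi_{q,A}(n;h')=\xi_{q,A}(n+h';h-h')$, and the average over $n$ factors by the Chinese remainder theorem. For $q=p_i$ let $J=\lfloor\log H/\log q\rfloor\le A_i-1$ and
\[
 S_q(g)=\sum_{j=1}^J\|g/q^j\|.
\]
By Proposition~\ref{decay}, the desired bound holds if $S_q(h-h')\ge R:=48m^2\log k$ for each of the $k$ primes $q$.

Fix $q$ and let $K=k/(\log k)^2$. Among $q$ equally spaced points modulo $1$, the $(s+1)$th closest to $0$ is at distance at least $s/(2q)$ from $0$. The sum of $e^{-K\|u\|}$ over these points is therefore at most $1+2q/K$. Summing over the digits of $g$ from the highest to the lowest, we obtain
\[
 \sum_{g\bmod q^J}e^{-KS_q(g)}\le\left(1+\frac{2q}K\right)^J.
\]
The difference $h-h'$ lies in any given class modulo $q^J$ for a proportion at most $2q^{-J}\le2q/H$ of the pairs. So the proportion of pairs with $S_q(h-h')<R$ is at most
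\[
 \frac{2q}H\,e^{KR}\left(1+\frac{2q}K\right)^J.
\]
Here $KR=o(k)$ and $q\le p_k\ll k\log k$. If $q\le\sqrt k$, then $J\ll k$ and $q/K=o(1)$. If $q>\sqrt k$, then $J\ll k/\log k$ and $q/K\ll(\log k)^3$. In both cases the last factor is $e^{o(k)}$, uniformly in $q$. Summing over the $k$ primes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Given $H$ and the $A_i$, call $n$ \emph{regular} if $(n\bmod p_i^{A_i})+H\le p_i^{A_i}$ for all $i$. The irregular residues modulo $M$ have proportion at most $\sum_iH/p_i^{A_i}$. For regular $n$, equation~\eqref{trunc} gives
\begin{equation}\label{regular}
 V(n+h)=V(n)+\Xi_h(n)\qquad(0\le h<H).
\end{equation}

(i) Let $\eta=\eps/3$ and $H=\lceil m^{(2+\eta)k}\rceil$, and take $A_i$ minimal with $p_i^{A_i}\ge Hm^{(1+\eta)k}$. Then $H\le M\le m^{(3+2\eta+o(1))k^2}$, so $M/x\le m^{-2k}$ for large $k$. We average over the shifts $n\mapsto n+h$, discard fewer than $M$ elements of $I$, and use~\eqref{regular}. For every character $\chi$ this gives
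\[
 \abs{\E_{n\in I}\,\chi(V(n))}\le\E_{n\bmod M}\abs{\E_{0\le h<H}\,\chi(\Xi_h(n))}+\bO\bigl(km^{-(1+\eta)k}\bigr).
\]
By the Cauchy--Schwarz inequality and Proposition~\ref{pairs}, the right side is at most $k^{-2\nu(\chi)}+m^{-(1+\eta/3)k}$ for large $k$. Hence
\[
 \sum_{\chi\ne1}\abs{\E_{n\in I}\,\chi(V(n))}\le\left(1+\frac m{k^2}\right)^k-1+m^{-\eta k/3}=\bO_m\!\left(\frac1k\right),
\]
and Fourier inversion on $\Z_m^k$ proves~(i).

(ii) Let $H=\lceil m^{(1+\eps)k}\rceil$ and choose $A_i$ with $p_i^{A_i}\ge k^4H$. Keep $k$ fixed and apply Theorem~\ref{thm1} with $d=M$ and $x\to\infty$. It shows that $(n\bmod M,V(n))$ takes each value in $\Z_M\times\Z_m^k$ with the same natural density. In particular, the $n$ with $W(n)<m^{(1-\eps)k}$ have upper density at most $(m^{(1-\eps)k}+1)m^{-k}$, which is less than $k^{-3}$ for large $k$.

For the upper bound, let $(n,w)$ be uniform on $\Z_M\times\Z_m^k$, and let $X$ be the number of $0\le h<H$ with $w+\Xi_h(n)=\mathbf r$. By~\eqref{regular}, the integers at which $W\ge H$ have upper density at most $\PP(X=0)+k^{-3}$. We have $\E X=Hm^{-k}$. By orthogonality and Proposition~\ref{pairs},
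\begin{align*}
 \frac{\E X^2}{(\E X)^2}&=\E_{0\le h,h'<H}\sum_\chi\E_{n\bmod M}\,\chi\bigl(\Xi_h(n)-\Xi_{h'}(n)\bigr)\\
 &\le\left(1+\frac m{k^4}\right)^k+m^{-(\eps-o(1))k}=1+\bO_m(k^{-3}).
\end{align*}
Chebyshev's inequality now gives $\PP(X=0)=\bO_m(k^{-3})$, which proves~(ii).
\end{proof}

\section{Concluding remarks}

Question~1 is not settled by these results. If $f(x)$ is the largest $k$ for which every parity pattern occurs below $x$, then Theorem~\ref{thm2} and the trivial bound give
\[
 (1-o(1))\sqrt{\frac{\log x}{3\log2}}\le f(x)\le\frac{\log x}{\log2}.
\]
Corollary~\ref{cor} and Theorem~\ref{thm2}(ii) both point to the upper bound as the true order. The entropy argument cannot confirm this, because for large $k$ its error term is far larger than the weight $m^{-k}$ of a single pattern. In Question~2, one of the two factors $\log\log x$ that we lose is the number of layers. The other is the size of a layer, and it cannot be avoided while the residues of $n$ modulo $p_1,\dots,p_k$ are required to be independent.

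One may also ask for analogues, with growing $k$, of the theorems of Morgenbesser and Stoll on squares and primes. Our proof uses translation invariance of the set of $n$, which these sequences lack. Something survives for primes. Theorem~\ref{thm1} with $\eps=(\log x)^{-2}$ and the prime number theorem show that, for $k\le c\log x/(\log\log x)^2$, the primes below $x$ produce at least $(1-o(1))m^k/\log x$ different patterns. We do not know whether the patterns are equidistributed along the primes in this range.

\end{document}
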